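\documentclass[11pt]{amsart}
\usepackage[a4paper, top=1in, bottom=1.25in, left=1.25in, right=1.25in]{geometry}
\usepackage{amsmath,amssymb,enumerate,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\Pp}{\mathbf{P}_{+}}
\newcommand{\Pm}{\mathbf{P}_{-}}
\newcommand{\Comp}{\mathbb{C}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\norm}[1]{\left\|#1\right\|}
\newcommand{\ABCD}{\left[\begin{smallmatrix}A&B\\ C&D\end{smallmatrix}\right]}
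\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\RE}{Re}

\title[A short proof of contractive realization]{A short proof of the contractive realization theorem for intersections of discs on the Riemann sphere}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Baran, Pikul, Woerdeman and Wojtylak that a rational matrix function of Agler norm less than one on a bounded intersection of discs has a finite dimensional contractive realization. The argument stays in one variable and rests on a single application of the Hahn--Banach theorem. For the annulus we also treat Agler norm equal to one and bound the size of the realization.
\end{abstract}

\maketitle

\section{Introduction}

By a theorem of Arov \cite{Arov}, the rational matrix functions bounded by one on the unit disc $\DD$ are exactly the functions
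\[
F(z)=D+zC(I-zA)^{-1}B
\]
in which $\ABCD$ is a finite matrix of norm at most one. Agler \cite{Agler} found the counterpart for the polydisc, with Hilbert space operators in place of matrices. There the supremum of $\norm{F(z)}$ over points gives way to the supremum of $\norm{F(\mathbf T)}$ over commuting strict contractions, now called the Agler norm. His theorem was carried over to polynomially defined domains in \cite{AT,BB}; for the annulus see \cite[Chapter~9]{AMY} and \cite{ALY}. Grinshpan, Kaliuzhnyi-Verbovetskyi, Vinnikov and Woerdeman \cite{GKVW} showed, for a class of polynomially convex domains, that finite matrices suffice when $F$ is rational, regular on the closed domain, and of Agler norm less than one.

Domains with holes were reached by Baran, Pikul, Woerdeman and Wojtylak \cite{BPWW}. They attach diagonal matrix polynomials $\mathbf P_\pm$ to a bounded intersection $\Omega$ of discs on the Riemann sphere. Their main theorem represents every rational matrix function of Agler norm less than one on $\Omega$ as
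\begin{equation}\label{real}
F(z)=D+C\,\Pm(z)_m\bigl(\Pp(z)_m-A\,\Pm(z)_m\bigr)^{-1}B,
\end{equation}
where $\mathbf P_\pm(z)_m=\mathbf P_\pm(z)\otimes I_m$ and $\ABCD$ is a contractive matrix. Their proof, the only one we know of, has two stages. First $F$ is lifted to a polydisc with almost no increase in norm. This follows ideas of Mittal and Paulsen \cite{MP} and uses the Blecher--Ruan--Sinclair characterization of operator algebras \cite{BRS}. The lift is then realized by \cite[Theorem~3.4]{GKVW}, which in turn depends on a matrix-valued Hermitian Positivstellensatz.

In this paper we prove the same result, Theorem~\ref{main} below, without either stage. Beyond the definition of $f(T)$ for rational $f$ and elementary Hilbert space facts, we use only the Hahn--Banach theorem. The lifting theorem of \cite{BPWW} then comes out as a consequence (Corollary~\ref{lift}).

The general plan is not new. Producing an operator from a positive functional, and a block matrix from a relation between Hermitian squares, is Agler's method \cite{Agler}. The closest earlier argument is its polynomial version in \cite{GKVW}, which builds on \cite{Putinar,HP}; for a recent use of convex duality for the Agler norm see \cite{HW}. Polynomials, however, are badly suited to holes. On a space of polynomials the inequality $r\norm h\le\norm{zh}$ makes multiplication by $z$ bounded below, but it need not make it invertible, as the unilateral shift shows. We therefore work from the start with all rational functions without poles in $\Omega$. Invertibility is then automatic. What has to be supplied is a finiteness (Archimedean) property for these functions, and it follows from the one-line inequality \eqref{key}. We also regard Hermitian squares as ordinary functions on a dual space, so that no theory of positive kernels or quadratic modules is needed.

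For the annulus the argument can be confined to finite dimensional spaces. This gives a second result, Theorem~\ref{annulus}, which admits Agler norm equal to one and specifies $m$. We have not found it in the literature. Realizations without a strict inequality are known on the bidisc, see \cite{Kummert,Knese,BPWW2}, and finite dimensional models for interpolation problems on the annulus appear in \cite{ALY}.

The proof of the main theorem occupies Sections~\ref{s2} and~\ref{s3}. In Section~\ref{s2} we introduce a sublinear functional and compare it with the Agler norm. In Section~\ref{s3} we read off the realization and prove the converse estimate. Section~\ref{s4}, on which nothing else depends, deals with the annulus.

Our notation follows \cite{BPWW}. We write $\cR(\Xi)$ for the algebra of rational functions regular on a compact set $\Xi$, and $\cM_n(\cR(\Xi))$ for the $n\times n$ matrices over it. Matrices and operators carry the operator norm. A scalar matrix with $N$ columns acts on $\cH^N$, for any Hilbert space $\cH$, in the usual way and with the same norm.

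\section{The Agler norm and a sublinear functional}\label{s2}

Let $\Omega=\Omega_1\cap\dots\cap\Omega_k$ be nonempty, where each $\Omega_j$ is a closed disc on the Riemann sphere of one of the three types below, and $\Omega_1$ is of the first type. To each $\Omega_j$ we assign two polynomials:
\begin{equation}\label{Omega}
\begin{array}{c|c|c}
\Omega_j & p_j^+(z) & p_j^-(z)\\ \hline
|z-\alpha_j|\le r_j & r_j & z-\alpha_j\\
|z-\alpha_j|\ge r_j & z-\alpha_j & r_j\\
\RE(\ee^{\ii\theta_j}z)\le r_j & \ee^{\ii\theta_j}z-r_j-1 & \ee^{\ii\theta_j}z-r_j+1
\end{array}
\end{equation}
Here $r_j>0$ in the first two rows, and $\infty\in\Omega_j$ in the last two. Put $\mathbf P_\pm=\diag(p_1^\pm,\dots,p_k^\pm)$ and $\gamma_j=p_j^-/p_j^+$. The polynomial $p_j^+$ has no zero in $\Omega$, and $\gamma_j$ is a M\"obius map with $\gamma_j(\Omega_j)=\overline\DD$. We write
\[
\Gamma(z)=\Pm(z)_m\Pp(z)_m^{-1}=\gamma_1(z)I_m\oplus\dots\oplus\gamma_k(z)I_m,
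\]
the value of $m$ being clear from the context.

The class $\cT_\Omega$ consists of the bounded Hilbert space operators $T$ such that $p_j^+(T)$ is invertible and $\norm{\gamma_j(T)}\le1$ for all $j$. The spectrum of such a $T$ lies in $\Omega$, by the spectral mapping theorem. So we may define the \emph{Agler norm}
\[
\norm F_{\cT_\Omega}=\sup_{T\in\cT_\Omega}\norm{F(T)},\qquad F\in\cM_n(\cR(\Omega)).
\]

Observe that $\cR(\Omega)$ is generated, as a unital algebra, by the functions
\begin{equation}\label{gen}
f_{j,a}=\frac{\gamma_j}{1-a\gamma_j},\qquad j=1,\dots,k,\quad |a|<1.
\end{equation}
Indeed, a point $\lambda\notin\Omega$ of the sphere has $|\gamma_j(\lambda)|>1$ for some $j$. For $a=1/\gamma_j(\lambda)$, where $1/\infty=0$, the M\"obius map $f_{j,a}$ has its pole at $\lambda$. Hence $(z-\lambda)^{-1}$, or $z$ if $\lambda=\infty$, is a linear combination of $1$ and $f_{j,a}$.

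Fix $n$. Let $\cV$ be the complex vector space of rows of length $n$ with entries in $\cR(\Omega)$, and let $e_1,\dots,e_n\in\cV$ be the rows of $I_n$. Let $\cV'$ be the space of all linear functionals on $\cV$. For a matrix $H$ with rows $h_1,\dots,h_l\in\cV$ and for $\phi\in\cV'$ put
\[
\phi(H)=\bigl(\phi(h_i)\bigr)_{i=1}^l\in\Comp^l,\qquad [H](\phi)=\norm{\phi(H)}^2 .
\]
Thus $[H]=[h_1]+\dots+[h_l]$ is a nonnegative function on $\cV'$. Let $\cW$ be the real linear span of these functions, ordered pointwise.

For $w\in\cW$ we define $\mu(w)\in[0,\infty]$ as the infimum of those $t\ge0$ for which
\begin{equation}\label{mu}
w+[H]\le t\,[I_n]+s\,[\Gamma H]
\end{equation}
holds with some $s\in(0,1)$, some $m\ge1$ and some $km\times n$ matrix $H$ over $\cR(\Omega)$. Taking $H=0$, or $H$ with a single nonzero row $h\in\cV$, we see that
\begin{equation}\label{values}
\mu([I_n])\le1,\qquad \mu(-[h])=0,\qquad \mu\bigl(s[\gamma_jh]-[h]\bigr)=0\quad(0<s<1).
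\end{equation}

\begin{lemma}\label{finite}
The functional $\mu$ is sublinear and finite on $\cW$.
\end{lemma}

\begin{proof}
Clearly $\mu$ is nondecreasing and positively homogeneous. Two inequalities of the form \eqref{mu} add up to a third: take the larger $s$, and stack the two matrices $H$ block by block. So $\mu$ is subadditive.

Let $\cE=\{h\in\cV:\mu([h])<\infty\}$. This is a subspace, since $[g+h]\le2[g]+2[h]$, and it contains $e_1,\dots,e_n$. Take $h\in\cE$ and $|a|<s<1$, and put $g=h/(1-a\gamma_j)$. Then $g=h+a\gamma_jg$, so the Cauchy--Schwarz inequality gives $[g]\le(1-|a|)^{-1}[h]+|a|\,[\gamma_jg]$. Equivalently,
\begin{equation}\label{key}
(s-|a|)\,[\gamma_jg]\le\bigl(s[\gamma_jg]-[g]\bigr)+(1-|a|)^{-1}[h].
\end{equation}
By \eqref{values}, $\mu$ is finite at the right hand side, and hence $f_{j,a}h=\gamma_jg\in\cE$. As the functions \eqref{gen} generate $\cR(\Omega)$, we get $\cE=\cV$. Finally, each $w\in\cW$ is bounded above by a finite sum of functions $[h]$.
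\end{proof}

The next inequality is the main step of the proof.

\begin{theorem}\label{duality}
For every $F\in\cM_n(\cR(\Omega))$ we have $\mu([F])\le\norm F_{\cT_\Omega}^2$.
\end{theorem}

\begin{proof}
By Lemma~\ref{finite} and the Hahn--Banach theorem there is a linear functional $L\le\mu$ on $\cW$ with $L([F])=\mu([F])$. Extend $L$ complex linearly to $\cW+\ii\cW$. By polarization this space contains the functions $\phi\mapsto\phi(g)\overline{\phi(h)}$, so
\begin{equation}\label{form}
\langle g,h\rangle=L\bigl(\phi\mapsto\phi(g)\overline{\phi(h)}\,\bigr)
\end{equation}
is a sesquilinear form on $\cV$, with $\norm h^2:=\langle h,h\rangle=L([h])$. Since $L\le\mu$, the three relations in \eqref{values} give, on letting $s\to1$ in the last one,
\[
\sum_{i=1}^n\norm{e_i}^2\le1,\qquad \norm h^2\ge0,\qquad\norm{\gamma_jh}\le\norm h .
\]
Let $\cH$ be the Hilbert space obtained from $\cV$ by factoring out the null vectors and completing.

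For $g=h/(1-a\gamma_j)$ we have $\norm g\le\norm h+|a|\norm g$, and so $\norm{f_{j,a}h}\le\norm g\le(1-|a|)^{-1}\norm h$. Thus multiplication by each generator \eqref{gen}, and hence by each $f\in\cR(\Omega)$, induces a bounded operator $M_f$ on $\cH$. The map $f\mapsto M_f$ is a unital homomorphism. Consequently, for $T=M_z$, the operator $q(T)$ is invertible whenever the polynomial $q$ has no zero in $\Omega$, and $M_f=f(T)$ for all $f\in\cR(\Omega)$. In particular $T\in\cT_\Omega$.

The vector $\xi=(e_1,\dots,e_n)\in\cH^n$ has norm at most one, and the coordinates of $F(T)\xi$ are the rows of $F$. Therefore
\[
\mu([F])=L([F])=\norm{F(T)\xi}^2\le\norm F_{\cT_\Omega}^2.\qedhere
\]
\end{proof}

\section{Contractive realization and its consequences}\label{s3}

We can now prove \cite[Theorem~3.1]{BPWW}, with the small addition that $\norm A<1$. We say that a matrix $\ABCD$ \emph{realizes} $F$ if the inverse in \eqref{real} exists for all $z\in\Omega$ and the two sides of \eqref{real} are the same rational function. When $\Omega$ has nonempty interior, as in \cite{BPWW}, this just means that \eqref{real} holds at every point of $\Omega$. A weaker reading of \eqref{real} is covered by Remark~\ref{singular}.

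\begin{theorem}\label{main}
Let $\Omega$ and $\mathbf P_\pm$ be given by \eqref{Omega}, and let $F\in\cM_n(\cR(\Omega))$.
\begin{enumerate}[\rm(i)]
\item If $\norm F_{\cT_\Omega}<1$, then for some $m\ge1$ the function $F$ is realized by a contractive $(km+n)\times(km+n)$ matrix $U=\ABCD$ with $\norm A<1$.
\item If $F$ is realized by a contractive matrix $U=\ABCD$, then $\norm F_{\cT_\Omega}\le\norm U$.
\end{enumerate}
\end{theorem}

\begin{proof}
(i) By Theorem~\ref{duality} we have $\mu([F])<1$, so $[H]+[F]\le s[\Gamma H]+[I_n]$ for some $s\in(0,1)$ and some $km\times n$ matrix $H$ over $\cR(\Omega)$. In other words,
\[
\norm{\phi(Y)}\le\norm{\phi(X)}\quad(\phi\in\cV'),\qquad\text{where }
X=\begin{bmatrix}\sqrt s\,\Gamma H\\ I_n\end{bmatrix},\quad Y=\begin{bmatrix}H\\ F\end{bmatrix}.
\]
Hence $\phi(X)\mapsto\phi(Y)$ is a well defined linear contraction on the subspace $\{\phi(X):\phi\in\cV'\}$ of $\Comp^{km+n}$. Extend it by zero on the orthogonal complement to a contractive matrix $U_0$. Then $\phi(U_0X)=\phi(Y)$ for all $\phi$, so $U_0X=Y$. The contraction $U=\ABCD:=U_0(\sqrt s\,I_{km}\oplus I_n)$ satisfies $\norm A\le\sqrt s<1$ and
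\begin{equation}\label{system}
\begin{bmatrix}A&B\\ C&D\end{bmatrix}\begin{bmatrix}\Gamma H\\ I_n\end{bmatrix}=\begin{bmatrix}H\\ F\end{bmatrix}.
\end{equation}
On $\Omega$ we have $\norm{\Gamma(z)}\le1$, so $I-A\Gamma(z)$ is invertible there. The first row of \eqref{system} gives $H=(I-A\Gamma)^{-1}B$, and the second then gives
\[
F=D+C\,\Gamma(I-A\Gamma)^{-1}B .
\]
This is \eqref{real}, because $(I-A\Gamma(z))\Pp(z)_m=\Pp(z)_m-A\Pm(z)_m$.

(ii) The matrix $H=(I-A\Gamma)^{-1}B$ has entries in $\cR(\Omega)$ and satisfies \eqref{system}. Evaluate \eqref{system} at an operator $T\in\cT_\Omega$ on $\cH$ and apply it to $u\in\cH^n$. Proposition~\ref{energy} below, with $Z=\Gamma(T)$ and $x=H(T)u$, gives $\norm{F(T)u}\le\norm U\norm u$.
\end{proof}

The estimate just used is the familiar energy balance of a passive linear system.

\begin{proposition}\label{energy}
Let $U$ be a contractive matrix of size $N+n$ and let $Z$ be a contraction on $\cH^N$. If $x\in\cH^N$ and $u,y\in\cH^n$ satisfy $U(Zx\oplus u)=x\oplus y$, then $\norm y\le\norm U\norm u$.
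\end{proposition}

\begin{proof}
We have $\norm x^2+\norm y^2\le\norm U^2\bigl(\norm{Zx}^2+\norm u^2\bigr)\le\norm x^2+\norm U^2\norm u^2$.
\end{proof}

This completes the proof of the main theorem. The rest of the section contains two complements.

\begin{remark}\label{singular}
Part (ii) remains true if \eqref{real} holds only as an identity of rational functions, with $q(z)=\det(\Pp(z)_m-A\Pm(z)_m)\not\equiv0$ allowed to vanish at non-isolated points of $\Omega$. Indeed, $qH$ is a polynomial. Multiplying \eqref{system} by $q$ and arguing as above, we get $\norm{F(T)}\le\norm U$ for those $T\in\cT_\Omega$ for which $q(T)$ has dense range. In particular $\norm{F(z)}\le\norm U$ at the points of $\Omega$ where $q(z)\ne0$, and by continuity on all of $\Omega$.

Now let $T\in\cT_\Omega$ be arbitrary. A zero $\lambda\in\Omega$ of $q$ has $|\gamma_j(\lambda)|=1$ for some $j$. The operator $\gamma_j(T)-\gamma_j(\lambda)$ is the product of $T-\lambda$ and an invertible operator commuting with $T$. Since a contraction and its adjoint have the same fixed vectors, $\ker(T-\lambda)=\ker(T-\lambda)^*$. So these finitely many eigenspaces reduce $T$. On each of them $F(T)$ acts as $F(\lambda)$, and on their joint orthogonal complement $q(T)$ has dense range. The claim follows.
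\end{remark}

Next we recover the lifting theorem \cite[Theorem~2.6]{BPWW}. Put $\gamma=(\gamma_1,\dots,\gamma_k)$, and let $\norm G_{\cT_{\DD^k}}$ be the supremum of $\norm{G(\mathbf T)}$ over all $k$-tuples $\mathbf T$ of commuting contractions.

\begin{corollary}\label{lift}
For every $F\in\cM_n(\cR(\Omega))$,
\[
\norm F_{\cT_\Omega}=\inf\bigl\{\norm G_{\cT_{\DD^k}}:G\in\cM_n(\cR(\overline{\DD^k})),\ G\circ\gamma=F\bigr\}.
\]
\end{corollary}

\begin{proof}
The inequality $\le$ holds because $F(T)=G(\gamma(T))$ for $T\in\cT_\Omega$. For the opposite one it suffices, by scaling, to lift each $F$ with $\norm F_{\cT_\Omega}<1$ to a function of norm at most one. Take $U$ from Theorem~\ref{main}(i) and put $G=D+CZ(I-AZ)^{-1}B$, where $Z=z_1I_m\oplus\dots\oplus z_kI_m$. As $\norm A<1$, the function $G$ is regular on the closed polydisc. Clearly $G\circ\gamma=F$, and $\norm G_{\cT_{\DD^k}}\le1$ by Proposition~\ref{energy}.
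\end{proof}

\section{A special case: the annulus}\label{s4}

Let $\Omega=\{z:r\le|z|\le R\}$ with $0<r<R$, so that $\gamma_1=z/R$ and $\gamma_2=r/z$. A matrix belongs to $\cT_\Omega$ exactly when its singular values lie in $[r,R]$. A partially defined map with this property is easily completed, and this lets us replace $\cV$ by a space of polynomials of bounded degree. Separation from a cone truncated by degree is a standard device for noncommutative Positivstellens\"atze; compare \cite[Section~3]{AHKM}.

\begin{theorem}\label{annulus}
Let $\Omega$ be the annulus above. Let $F=Q/q$, where $Q$ is an $n\times n$ matrix polynomial and $q$ is a scalar polynomial without zeros in $\Omega$, both of degree at most $d$, $d\ge1$. The following are equivalent:
\begin{enumerate}[\rm(i)]
\item $\norm F_{\cT_\Omega}\le1$;
\item $\norm{F(T)}\le1$ for all $T\in\cT_\Omega$ acting on a space of dimension $n(d+1)$;
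\item $F$ is realized by a contractive matrix, with $m=nd$.
\end{enumerate}
\end{theorem}

\begin{proof}
The implication (i)$\Rightarrow$(ii) is trivial, and (iii)$\Rightarrow$(i) follows from Theorem~\ref{main}(ii). Assume (ii). Let $\cV_l\subset\cV$ consist of the polynomial rows of degree at most $l$. In the finite dimensional real span of $\{[h]:h\in\cV_d\}$ consider the convex cone $\cC$ generated by
\[
[h],\qquad R^2[g]-[zg],\qquad [zg]-r^2[g]\qquad(h\in\cV_d,\ g\in\cV_{d-1}).
\]
Fix $\rho\in(r,R)$. The evaluation of an entry at a point of $\Omega$ belongs to $\cV'$, so there is a linear functional $L_0$ with $L_0([h])=\int_0^{2\pi}\|h(\rho\ee^{\ii\theta})\|^2\,d\theta$. It is strictly positive on the generators with $g,h\ne0$. Restricting $g$ and $h$ to unit spheres and taking the convex hull, we see that $\cC$ is generated by a compact convex set not containing $0$. Hence $\cC$ is closed.

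We claim that $w=[qI_n]-[Q]$ lies in $\cC$. If not, some linear functional $L$ is nonnegative on $\cC$ and negative at $w$. After adding a small positive multiple of $L_0$ to $L$, formula \eqref{form} defines an inner product on $\cV_d$, and
\[
r\norm g\le\norm{zg}\le R\norm g,\qquad g\in\cV_{d-1}.
\]
The orthogonal complements of $\cV_{d-1}$ and of $z\cV_{d-1}$ in $\cV_d$ both have dimension $n$. Define $T$ on $\cV_{d-1}$ as multiplication by $z$, and on the first complement as $r$ times a unitary map onto the second. Then $r\norm h\le\norm{Th}\le R\norm h$ on $\cV_d$, so $T\in\cT_\Omega$. Moreover, $T^le_i=z^le_i$ for $0\le l\le d$. With $\xi=(e_1,\dots,e_n)$, condition (ii) gives
\[
L([Q])=\norm{Q(T)\xi}^2=\norm{F(T)q(T)\xi}^2\le\norm{q(T)\xi}^2=L([qI_n]).
\]
This contradicts $L(w)<0$ and proves the claim.

Consequently there are matrices $G_1,G_2$ with rows in $\cV_{d-1}$ such that
\begin{equation}\label{poly}
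[Q]+[RG_1]+[zG_2]\le[qI_n]+[zG_1]+[rG_2].
\end{equation}
We may assume that each $G_j$ has exactly $nd$ rows. To see this, write $G_j=M_jE$, where $M_j$ is constant and the rows of $E$ form a basis of $\cV_{d-1}$, and replace $M_j$ by $(M_j^*M_j)^{1/2}$. Put $H=q^{-1}\left[\begin{smallmatrix}RG_1\\ zG_2\end{smallmatrix}\right]$. Evaluating \eqref{poly} at the functionals $h\mapsto\phi(h/q)$ gives $[H]+[F]\le[\Gamma H]+[I_n]$. The construction in the proof of Theorem~\ref{main}(i), now with $s=1$, yields a contraction $U$ which satisfies \eqref{system} and vanishes on the orthogonal complement of $\{\phi(X):\phi\in\cV'\}$.

It remains to show that $I-A\Gamma(\lambda)$ is invertible for $\lambda\in\Omega$, since \eqref{real} then follows as before. Suppose that $A\Gamma(\lambda)x=x\ne0$. Then $\norm{\Gamma(\lambda)x}=\norm x$. As $|\gamma_1\gamma_2|=r/R<1$, the vector $x$ is supported in a single block $j$, and $c=\gamma_j(\lambda)$ has modulus one. Since $U$ is a contraction, $y=x\oplus0$ satisfies $Uy=\bar cy$, and hence $y^*U=\bar cy^*$. Multiplying \eqref{system} on the left by $y^*$ gives $\bar c\gamma_j\,x^*H=x^*H$. So $x^*H=0$, because $\gamma_j$ is not constant. Thus $y^*X=\gamma_j\,x^*H=0$, and $y$ is orthogonal to every $\phi(X)$. This forces $Uy=0$, a contradiction.
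\end{proof}

\end{document}
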